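\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\varepsilon}
\newcommand{\Dt}{\partial_t}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Uniqueness for the Cahn-Hilliard equation in cylinders]{Uniqueness of infinite energy solutions for the Cahn-Hilliard equation with arbitrary potentials in cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cahn-Hilliard equation in a cylinder is well posed in the uniformly local phase space for every semiconvex potential, including the logarithmic and double obstacle ones, and we construct its global attractor. The result holds for systems in $\R^k\times\omega$ with $k\le4$. For $k\le3$, solutions depend on the data with H\"older exponent $1-k/4$. For systems with time-dependent forces, this exponent is optimal and uniqueness fails for every $k\ge5$. For the logarithmic potential in a 3D cylinder, we also obtain weighted Lipschitz continuity at positive times and the smoothing property.
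\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Cahn-Hilliard equation
\begin{equation}\label{0.ch}
\Dt u=\Delta(-\Delta u+f(u)+g),\qquad f=F',
\end{equation}
in $\Omega=\R^k\times\omega$, where $\omega$ is a smooth bounded domain. The boundary conditions are of Dirichlet type, and no decay at infinity is required.

In a bounded domain, uniqueness holds as soon as $F$ is convex up to a quadratic term, because the equation is then quasi-monotone in $H^{-1}$; see \cite{Mi}. Solutions of infinite energy must be estimated with a weight. This creates a flux term which contains $f(u_1)-f(u_2)$ and has no sign.

Eden, Kalantarov and Zelik \cite{EKZ} constructed dissipative solutions in the 3D cylinder for general regular and singular potentials. They controlled the flux through the integrability of $f'(u)$, and so their uniqueness theorems require
$$
|f'|\le C_1F+C_2\ \ \text{(regular case)},\qquad |f'|\le C(|f|^{8/5}+1)\ \ \text{(singular case)}.
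$$
The second condition admits $f(u)=u(1-u^2)^{-\gamma}-Ku$ only for $\gamma\ge5/3$. For the logarithmic nonlinearity
\begin{equation}\label{0.log}
f(u)=\log\frac{1+u}{1-u}-Ku
\end{equation}
they left uniqueness open and constructed a trajectory attractor instead. Pennant and Zelik \cite{PZ} treated $\R^3$ under the same restriction on $\gamma$. We know of no published uniqueness result in uniformly local spaces that goes beyond such conditions.

Our aim is to remove these conditions and to find out how far uniqueness then extends. We allow $u$ to be vector-valued and $F$ to be any semiconvex function, possibly non-smooth or infinite. We prove the following.

1) If $k\le4$, the solution is unique. If $k\le3$, it depends on the data in $H^{-1}_b$ with H\"older exponent $1-k/4$, and the constant depends on $F$ only through its semiconvexity constant and the initial energy (Theorem \ref{Th.uni}). Dissipative autonomous problems with $k\le4$ have a global attractor (Theorem \ref{Th.attr}). The case of \cite{EKZ} is $k=1$.

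2) In this class of problems, uniqueness fails for every $k\ge5$, and the exponent $1-k/4$ cannot be increased (Theorem \ref{Th.sharp}).

3) In the 3D cylinder with a bounded force, the weighted Lipschitz estimate of \cite{EKZ} (started at any positive time) and the smoothing property hold for \eqref{0.log}, and for regular potentials of arbitrary growth (Theorem \ref{Th.lip}).

The counterexamples are systems with a non-smooth potential and a force that is Lipschitz in time. We do not decide whether the scalar equation has unique solutions for $k\ge5$, or whether it satisfies a Lipschitz estimate for every potential.

The uniqueness proof never uses $f'$. We compare two solutions at discrete times, so that each obeys the implicit Euler scheme up to an error. The numerical dissipation of this scheme absorbs the flux, provided that the weight varies on a scale $\eb^{-1}$ and there are about $\eb^{-2}$ steps. The total error is then $O(\eb^4)$ per unit volume, and the weight has mass $O(\eb^{-k})$. Our treatment of the error is inspired by the optimal estimates for the Euler scheme for subgradient flows in \cite{Ru,NSV}.

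Section \ref{s1} contains the weighted estimates and the existence theorem. Uniqueness is proved in Section \ref{s2}, Lipschitz continuity and smoothing in Section \ref{s3}, and the attractor is constructed in Section \ref{s4}. The counterexamples occupy Section \ref{s5}.

\section{Weighted estimates and the existence of solutions}\label{s1}
We write $x=(x',x'')\in\R^k\times\omega$ and consider, for $u(t,x)\in\R^n$, the problem
\begin{equation}\label{eqmain}
\begin{cases}
\Dt u=\Delta\mu,\quad \mu=-\Delta u+\eta+g,\quad \eta\in\partial F(u),\\
u|_{t=0}=u_0,\quad u|_{\partial\Omega}=\mu|_{\partial\Omega}=0.
\end{cases}
\end{equation}
Our standing assumption on the potential is that, for some $K\ge0$,
\begin{equation}\label{F}
\begin{gathered}
F_0(u):=F(u)+\tfrac K2|u|^2\ \text{ is convex and lower semicontinuous},\\
F_0:\R^n\to[0,\infty],\qquad F_0(0)=0.
\end{gathered}
\end{equation}
We set $\partial F(u):=\partial F_0(u)-Ku$. For the long-time behavior we also assume that
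\begin{equation}\label{D}
F(u)\ge-K'(1+|u|),\qquad \eta\cdot u\ge-K'(1+|u|)\quad\text{for all }\eta\in\partial F(u).
\end{equation}
Condition \eqref{D} is automatic if $\{F<\infty\}$ is bounded, as for the double obstacle potential. After the constant $f(0)$ is moved into $g$, conditions \eqref{F} and \eqref{D} also cover the two scalar classes of \cite{EKZ}:
\begin{gather}
f\in C^1(\R),\quad f(u)u\ge-C,\quad f'\ge-K;\label{reg}\\
f\in C^1(-1,1),\quad \lim_{u\to\pm1}f(u)=\pm\infty,\quad \lim_{u\to\pm1}f'(u)=+\infty.\label{sing}
\end{gather}

Let $\Omega_y:=\{|x'-y|<1\}\times\omega$. The uniformly local norms are
$$
\|u\|_{H^l_b}:=\sup_{y\in\R^k}\|u\|_{H^l(\Omega_y)},\qquad
\|u\|_{L^2_b(0,T;H^l)}:=\sup_{y\in\R^k}\|u\|_{L^2(0,T;H^l(\Omega_y))},
$$
and similarly for other spaces. The phase space $\Phi_b$ consists of the functions which vanish on $\partial\Omega$ and satisfy $\|u\|^2_{\Phi_b}:=\|u\|_{H^1_b}^2+\|F_0(u)\|_{L^1_b}<\infty$. The data are assumed to satisfy
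\begin{equation}\label{M}
\|u_0\|_{\Phi_b}+\|g\|_{L^\infty(0,T;L^2_b)}+\|\Dt g\|_{L^\infty(0,T;L^2_b)}\le M.
\end{equation}

\begin{definition}
A solution of \eqref{eqmain} on $[0,T]$ is a function $u\in C([0,T];L^2_{loc}(\overline\Omega))\cap L^2_b(0,T;H^2)$ for which \eqref{eqmain} holds with some $\mu\in L^2_b(0,T;H^1)$. The first equation is understood in distributions and the inclusion almost everywhere.
\end{definition}

This class contains the solutions of \cite{EKZ}. We use the weights
$$
\phi=\phi_{\eb,y}:=e^{-\sqrt{1+\eb^2|x'-y|^2}},\qquad 0<\eb\le\eb_0,\quad y\in\R^k,
$$
where $\eb_0=\eb_0(\Omega,K)$ is small. Constants are independent of $\eb$ and $y$ unless $\eb$ has been fixed. We have
$$
|D^j\phi|\le C\eb^j\phi,\qquad \int_\Omega\phi\,dx\le C\eb^{-k},\qquad
|\nabla\phi|\le\eb\kappa\phi,\quad\kappa:=\min\{1,\eb|x'-y|\}.
$$
Let $(\cdot,\cdot)_\phi$ and $\|\cdot\|_\phi$ be the inner product and norm of $L^2_\phi:=L^2(\Omega,\phi\,dx)$. Let $A$ be the operator $-\Delta$ with Dirichlet conditions. It is invertible in the weighted and uniformly local spaces (see \cite{EZ,EKZ}), and we put
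$$
\|w\|_{-1,\phi}:=\|\nabla A^{-1}w\|_\phi,\qquad \|w\|_{H^{-1}_b}:=\|A^{-1}w\|_{H^1_b}.
$$
For $p$ vanishing on $\partial\Omega$, the Friedrichs inequality, elliptic regularity and integration by parts give
\begin{equation}\label{W}
\|p\|_\phi\le C\|\nabla p\|_\phi,\quad \|p\|_{H^2_\phi}\le C\|Ap\|_\phi,\quad
\|p\|_\phi^2\le C\|\nabla p\|_\phi\|p\|_{-1,\phi}.
\end{equation}
For $p,q\in H^1_{0,\phi}$ we define
$$
b(q,p):=\int_\Omega p\cdot(\nabla\phi\cdot\nabla)q\,dx,\qquad
a(p,q):=\langle Aq,\phi p\rangle=(\nabla p,\nabla q)_\phi+b(q,p).
$$
Then
\begin{equation}\label{b}
|b(q,p)|\le C\eb\|\kappa\nabla q\|_\phi\|\nabla p\|_\phi .
\end{equation}
Finally, let $\E(z):=\int_\Omega\phi\,(\frac12|\nabla z|^2+F(z))\,dx$ and
\begin{equation}\label{Q}
Q(z):=\tfrac12\|\nabla z\|_\phi^2-\tfrac K2\|z\|_\phi^2\ge\tfrac14\|\nabla z\|_\phi^2-C\|z\|_{-1,\phi}^2 .
\end{equation}
With a solution $u$ we associate
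$$
P:=\phi^{-1}(\nabla\phi\cdot\nabla)u,\qquad \nu:=\mu-P,\qquad E(t):=\E(u(t))+(g(t),u(t))_\phi .
$$
Since $\nabla\phi$ is tangent to $\partial\Omega$, the function $P$ vanishes there. Moreover $\|\nabla P\|_\phi\le C\eb\|u\|_{H^2_\phi}$.

\begin{lemma}\label{Lem.en}
Let $u$ be a solution. For almost every $s$ and all $z\in H^1_{0,\phi}$,
\begin{gather}
\E(z)-\E(u(s))\ge(\nu(s)-g(s),z-u(s))_\phi+Q(z-u(s)),\label{sub}\\
\|u(s)\|_{H^2_\phi}+\|\eta(s)\|_\phi\le C(\|\nabla\mu(s)\|_\phi+\|\nabla u(s)\|_\phi+\|g(s)\|_\phi).\label{H2}
\end{gather}
The function $E$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{en}
E'=-a(\nu,\mu)+(\Dt g,u)_\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $A_\phi:=-\phi^{-1}\dv(\phi\nabla\,\cdot)$ with Dirichlet conditions. Then $A_\phi u+\eta=\nu-g$, and \eqref{sub} follows from \eqref{F}.

The resolvent $J_\delta:=(1+\delta A_\phi)^{-1}$ is sub-Markovian and symmetric in $L^2_\phi$. By Jensen's inequality, $\int\phi F_0(J_\delta u)\le\int\phi F_0(u)$. Hence $(\eta+Ku,u-J_\delta u)_\phi\ge0$. Dividing by $\delta$ and letting $\delta\to0$, we get $(\eta+Ku,A_\phi u)_\phi\ge0$. Therefore
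$$
\|A_\phi u\|_\phi^2+\|\eta+Ku\|_\phi^2\le\|\nu-g+Ku\|_\phi^2,
$$
and \eqref{W} gives \eqref{H2}.

For \eqref{en} we use the usual convexity argument; compare \cite[Lemme 3.3]{Br} and \cite[Section 5]{EKZ}. Taking $z=0$ in \eqref{sub} shows that $E\in L^1(0,T)$. Taking $z=u(r)$ gives
\begin{multline}\label{chain}
E(r)-E(s)\ge(\nu(s),u(r)-u(s))_\phi\\+(g(r)-g(s),u(r))_\phi-C\|u(r)-u(s)\|^2_{-1,\phi}.
\end{multline}
We have $\nu\in L^2(0,T;H^1_{0,\phi})$ and $\Dt u=-A\mu\in L^2(0,T;H^{-1}_\phi)$. So we may put $r=s\pm h$, divide by $h$ and let $h\to0$. This gives \eqref{en} in distributions, and $E$ agrees almost everywhere with an absolutely continuous function $\tilde E$.

It follows that $u$ is bounded and weakly continuous in $H^1_\phi$. By lower semicontinuity, $E\le\tilde E$ everywhere. For the opposite inequality, fix $r$ and let $s\to r$ in \eqref{chain} along times at which $E=\tilde E$ and $|r-s|^{1/2}\|\nabla\nu(s)\|_\phi\to0$. Such times exist because $\|\nabla\nu\|_\phi^2$ is integrable. Since $\|u(r)-u(s)\|_{-1,\phi}\le C|r-s|^{1/2}$, we obtain $E(r)\ge\tilde E(r)$.
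\end{proof}

\begin{theorem}\label{Th.ex}
Under \eqref{F} and \eqref{M}, problem \eqref{eqmain} has a solution. Every solution satisfies
\begin{equation}\label{apr}
\sup_{t\le T}\|u(t)\|_{\Phi_b}+\|\mu\|_{L^2_b(0,T;H^1)}+\|u\|_{L^2_b(0,T;H^2)}+\|\eta\|_{L^2_b(0,T;L^2)}\le CM,
\end{equation}
where $C=C(\Omega,n,K,T)$. If \eqref{D} holds and $g$ is independent of $t$, then for some $\alpha>0$
\begin{equation}\label{dis}
\|u(t)\|_{\Phi_b}^2\le C\|u_0\|^2_{\Phi_b}e^{-\alpha t}+C(1+\|g\|^2_{L^2_b}),\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{en}, \eqref{b} and \eqref{H2},
\begin{equation}\label{enin}
E'+\tfrac12\|\nabla\mu\|_\phi^2\le C\eb(\|\nabla u\|_\phi^2+\|g\|_\phi^2)+(\Dt g,u)_\phi.
\end{equation}
For large $C_1$, the function $\mathcal Y:=E+C_1(\|u\|_{-1,\phi}^2+\|g\|_\phi^2)$ is comparable with $\|\nabla u\|_\phi^2+\int\phi F_0(u)+\|g\|_\phi^2$. It satisfies
$$
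\mathcal Y'+\tfrac14\|\nabla\mu\|^2_\phi\le C\mathcal Y+C\|\Dt g\|_\phi^2.
$$
We fix $\eb$, apply the Gronwall inequality and \eqref{H2}, and take the supremum over $y$. This proves \eqref{apr}.

Under \eqref{D}, we multiply $A_\phi u+\eta=\nu-g$ by $\phi u$ and use $F_0(u)\le\eta\cdot u+K|u|^2$. This gives
$$
\|\nabla u\|_\phi^2+\int\phi F_0(u)\le C(\|\nabla\mu\|_\phi^2+\|g\|_\phi^2+\eb^{-k}).
$$
For a small fixed $\eb$, \eqref{enin} then implies $E'+\alpha E\le C(1+\|g\|_\phi^2)$. The lower bound on $F$ in \eqref{D} now yields \eqref{dis}.

For existence, replace $F_0$ by its Moreau--Yosida approximation with parameter $1/j$. Multiply $u_0$ and $g$ by $\chi_0(x'/j)$, where $\chi_0$ is a cut-off function with values in $[0,1]$. The new data satisfy \eqref{M} with $CM$ in place of $M$. The nonlinearity is now globally Lipschitz and the energy is finite, so the Galerkin method gives solutions $u_j$. They obey \eqref{apr} uniformly in $j$.

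By the Aubin--Lions lemma, a subsequence converges to some $u$ in $C([0,T];L^2_{loc})$, while $\mu_j$ and $\xi_j:=\eta_j+Ku_j$ converge weakly on bounded sets. We have $\xi_j\in\partial F_0(u_j-\xi_j/j)$, and $u_j-\xi_j/j\to u$ strongly in $L^2_{loc}$. Maximal monotonicity of $\partial F_0$ shows that $u$ is a solution.
\end{proof}

\section{Uniqueness and H\"older continuity}\label{s2}
The following is our main result.

\begin{theorem}\label{Th.uni}
Let \eqref{F} and \eqref{M} hold. If $k\le4$, the solution of \eqref{eqmain} is unique. If $k\le3$, the difference $w=u_1-u_2$ of two solutions with the same force and with data satisfying \eqref{M} obeys
\begin{equation}\label{hol}
\sup_{t\le T}\|w(t)\|_{H^{-1}_b}+\|w\|_{L^2_b(0,T;H^1)}\le C\|w(0)\|_{H^{-1}_b}^{1-k/4},
\end{equation}
where $C$ depends only on $\Omega$, $n$, $K$, $M$ and $T$.
\end{theorem}

We begin with a single solution $u$. Put
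$$
e:=\|\nabla\nu\|^2_\phi,\qquad \sigma:=\|\nabla\mu\|_\phi^2+\|u\|^2_{H^2_\phi}+\|\Dt g\|_\phi^2 .
$$
Then $e\le C\sigma$, and $\int_0^T\sigma\,dt\le C\eb^{-k}$ by \eqref{apr}. For an interval $I=[t_-,t_+]$, let $d(s):=u(t_+)-u(s)$ and
$$
\mathcal R(I):=\int_I\big[\E(u(t_+))-\E(u(s))-(\nu(s)-g(s),d(s))_\phi\big]\,ds.
$$
This quantity measures how far $u$ is from making an implicit Euler step on $I$.

\begin{lemma}\label{Lem.res}
There is a constant $C_1$ such that
$$
\Sigma(I):=\frac12\int_I(t_-+t_+-2s)\,e(s)\,ds+C_1(\eb^2|I|+|I|^2)\int_I\sigma\,ds
$$
satisfies $\mathcal R(I)\le2\Sigma(I)$ and $\int_I\|\nabla d\|_\phi^2\,ds\le8\Sigma(I)$. In particular, $\Sigma(I)\ge0$.
\end{lemma}

\begin{proof}
From \eqref{en} and $d(s)=-\int_s^{t_+}A\mu(r)\,dr$ we obtain
$$
\mathcal R(I)=\int_I\int_s^{t_+}\big[a(\nu(s)-\nu(r),\mu(r))-(\Dt g(r),d(r))_\phi\big]\,dr\,ds.
$$
Put $p:=\nu(s)-\nu(r)$. Since $\mu=\nu+P$,
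\begin{align*}
a(p,\mu(r))&=\tfrac12(e(s)-e(r))-\tfrac12\|\nabla p\|^2_\phi+(\nabla p,\nabla P(r))_\phi+b(\mu(r),p)\\
&\le\tfrac12(e(s)-e(r))+C\eb^2\sigma(r).
\end{align*}
The double integral of $e(s)-e(r)$ equals $\int_I(t_-+t_+-2s)e(s)\,ds$. With $\mathcal D:=\int_I\|\nabla d\|^2_\phi\,ds$, the term containing $\Dt g$ contributes at most $\frac18\mathcal D+C|I|^2\int_I\sigma$. Thus $\mathcal R(I)\le\Sigma_0+\frac18\mathcal D$, where $\Sigma_0$ has the form of $\Sigma(I)$ with some constant in place of $C_1$.

On the other hand, $\|d(s)\|^2_{-1,\phi}\le|I|\int_I\sigma$. So \eqref{sub} and \eqref{Q} give $\frac14\mathcal D\le\mathcal R(I)+C|I|^2\int_I\sigma$. The two inequalities prove the lemma.
\end{proof}

Now let $u_1,u_2$ be two solutions, $w:=u_1-u_2$ and $v:=A^{-1}w$, so that $\Dt v=-(\mu_1-\mu_2)$. An index $i$ marks the quantities associated with $u_i$.

\begin{lemma}\label{Lem.step}
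For every interval $I=[t_-,t_+]\subset[0,T]$,
\begin{multline}\label{step}
\|\nabla v(t_+)\|_\phi^2-\|\nabla v(t_-)\|_\phi^2+\frac18\int_I\|\nabla w\|^2_\phi\,ds\\
\le C|I|\,\|\nabla v(t_+)\|^2_\phi+C\eb^2\|\kappa\nabla v(t_+)\|^2_\phi+C(\Sigma_1(I)+\Sigma_2(I)).
\end{multline}
\end{lemma}

\begin{proof}
Write $w_+:=w(t_+)$, $v_\pm:=v(t_\pm)$. Apply \eqref{sub} to $u_1(s)$ with $z=u_2(t_+)$, and to $u_2(s)$ with $z=u_1(t_+)$. The increments are $d_1-w_+$ and $d_2+w_+$. We add the two inequalities and integrate over $I$. Since
$$
-\int_I(\nu_1-\nu_2,w_+)_\phi\,ds=a(v_+-v_-,v_+)+\int_Ib(w(s),w_+)\,ds,
$$
the result is
\begin{multline*}
a(v_+-v_-,v_+)+\int_I\big[b(w(s),w_+)+Q(d_1-w_+)+Q(d_2+w_+)\big]ds\\
\le\mathcal R_1(I)+\mathcal R_2(I).
\end{multline*}
We have $w(s)=w_+-d_1+d_2$ and $\|d_i\|_{-1,\phi}\le C\|\nabla d_i\|_\phi$. By \eqref{Q} and \eqref{b}, for small $\eb_0$ the integrand is at least
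$$
\tfrac1{16}\|\nabla w(s)\|_\phi^2-C\|\nabla v_+\|^2_\phi-C(\|\nabla d_1\|^2_\phi+\|\nabla d_2\|^2_\phi).
$$
Next,
$$
a(v_+-v_-,v_+)=\tfrac12\big(\|\nabla v_+\|^2_\phi-\|\nabla v_-\|^2_\phi+\|\nabla(v_+-v_-)\|^2_\phi\big)+b(v_+,v_+-v_-).
$$
By \eqref{b}, the last term is at least $-\frac12\|\nabla(v_+-v_-)\|_\phi^2-C\eb^2\|\kappa\nabla v_+\|^2_\phi$. Lemma \ref{Lem.res} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.uni}]
For $N\in\mathbb N$ and $\theta\in(0,1)$, consider the grid
$$
t_j:=T\min\big\{1,\ N^{-2}(j-\theta)_+^2\big\},\qquad j=0,\dots,N+1.
$$
The intervals $I_j:=[t_j,t_{j+1}]$ cover $[0,T]$, and $|I_j|\le2T/N$.

Fix $s=T\varrho^2\in(0,T)$ and let $\beta$ be the fractional part of $N\varrho+\theta$. When $\theta$ is uniformly distributed in $(0,1)$, so is $\beta$. The endpoints of the interval containing $s$ satisfy $t_-\le T(\varrho-\beta/N)^2$ and $t_+\le T(\varrho+(1-\beta)/N)^2$. Hence
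$$
\int_0^1(t_-+t_+-2s)\,d\theta\le T\int_0^1\Big(\frac{2\varrho(1-2\beta)}N+\frac{\beta^2+(1-\beta)^2}{N^2}\Big)d\beta=\frac{2T}{3N^2}.
$$
Since $e_i\ge0$, Fubini's theorem gives
\begin{equation}\label{mean}
\int_0^1\sum_j\big(\Sigma_1(I_j)+\Sigma_2(I_j)\big)\,d\theta\le C(N^{-2}+\eb^2N^{-1})\,\eb^{-k}.
\end{equation}

Take $N=\lceil\eb^{-2}\rceil$ and a value of $\theta$ for which the sum does not exceed its mean. In \eqref{step} use $\kappa\le1$. If $\eb\le\eb_T$ is small, the coefficients $C(|I_j|+\eb^2)$ are at most $1/2$, and their sum is bounded independently of $\eb$. We apply the discrete Gronwall inequality, also with $T$ replaced by any $t\le T$, and arrive at
\begin{equation}\label{key}
\sup_{t\le T}\|w(t)\|^2_{-1,\phi}+\int_0^T\|\nabla w\|^2_\phi\,dt\le C\big(\|w(0)\|^2_{-1,\phi}+\eb^{4-k}\big).
\end{equation}

Let $k\le3$ and $\delta:=\|w(0)\|_{H^{-1}_b}\le CM$. Taking the supremum over $y$, we bound the square of the left-hand side of \eqref{hol} by $C(\delta^2+\eb^4)\eb^{-k}$. If $\delta=0$, we let $\eb\to0$. Otherwise we take $\eb=c\sqrt\delta$ with small $c$. This proves \eqref{hol}.

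Let $k=4$, $w(0)=0$ and $y=0$. Letting $\eb\to0$ in \eqref{key}, we see that $\nabla v(t)$ is bounded in the unweighted space $L^2(\Omega)$. Therefore $G_\eb(t):=\|\kappa\nabla v(t)\|^2_\phi$ is uniformly bounded and tends to zero for every $t$ as $\eb\to0$.

Now take $N=\lceil N_0\eb^{-2}\rceil$ with $N_0\ge1$. Apply the Gronwall inequality to \eqref{step}, treating $C\eb^2G_\eb(t_+)$ as a source term, and average over $\theta$. By \eqref{mean},
$$
\|\nabla v(T)\|_\phi^2\le\frac C{N_0}+C\eb^2N\int_0^1G_\eb(T\varrho^2)\,d\varrho+C\eb^2G_\eb(T),
$$
with $C$ independent of $N_0$. Letting first $\eb\to0$ and then $N_0\to\infty$, we get $v(T)=0$. The same argument applies at every earlier time.
\end{proof}

\section{Lipschitz continuity and regularity}\label{s3}
In this section $n=1$ and $\Omega=\R\times\omega\subset\R^3$. For singular potentials we assume that
\begin{equation}\label{sqrt}
\lim_{|u|\to1}\frac{|f(u)|}{|\log(1-|u|)|^{1/2}}=\infty,
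\end{equation}
which holds for \eqref{0.log}. The exponent $1/2$ is familiar from the separation property in two dimensions \cite{GP}. We do not prove separation from $\pm1$ in all of $\Omega$. We prove it on sufficiently many cross-sections and let the weight vary only near them.

\begin{theorem}\label{Th.lip}
Let $g\in L^\infty(\Omega)$, and let $f$ satisfy either \eqref{reg}, or \eqref{sing} and \eqref{sqrt}. Let $\tau\in(0,1]$, and let $w=u_1-u_2$ be the difference of two solutions with data satisfying \eqref{M}. Then, for $t\ge s\ge\tau$,
\begin{equation}\label{lip}
\|w(t)\|^2_{-1,\phi}+\int_s^t\|\nabla w\|^2_\phi\,dr\le Ce^{C(t-s)}\|w(s)\|^2_{-1,\phi}.
\end{equation}
Moreover, each such solution satisfies, for almost all $t\ge2\tau$,
\begin{equation}\label{smooth}
\|u(t)\|_{H^2_b}+\|f(u(t))\|_{L^2_b}+\|\mu(t)\|_{H^1_b}+\|\Dt u\|_{L^2_b(t,t+1;H^1)}\le C.
\end{equation}
The constant depends only on $\Omega$, $f$, $\|g\|_{L^\infty}$, $M$ and $\tau$.
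\end{theorem}

\begin{proof}
By \eqref{dis}, estimates \eqref{apr} and \eqref{key} hold uniformly on all time intervals of length at most $3$.

\emph{Step 1. H\"older continuity.} Let $u$ be a solution, $t\ge\tau$, $h>0$ small, and $\delta_hu:=u(\cdot+h)-u$. We have
$$
\int_{t-\tau}^t\|\delta_hu(s)\|^2_{-1,\phi}\,ds\le h^2\int_{t-\tau}^{t+h}\|\nabla\mu\|_\phi^2\,ds\le Ch^2\eb^{-1}.
$$
Apply \eqref{key} to $u(\cdot+h)$ and $u$, starting at time $s$, and average over $s\in[t-\tau,t]$. For $\eb=h^{1/2}$ this gives
\begin{equation}\label{shift}
\|\delta_hu(t)\|^2_{-1,\phi}+\int_t^{t+1}\|\nabla\delta_hu\|^2_\phi\,ds\le Ch^{3/2}.
\end{equation}
By \cite[Corollary 2.4]{EKZ}, the norm of $f(u)$ in $L^2(t,t+1;L^6(\Omega_y))$ is bounded uniformly in $t$ and $y$. That result concerns the solution constructed there, which is $u$ by Theorem \ref{Th.uni}. By elliptic regularity, $u$ is then bounded in $L^2(t,t+1;W^{2,6}(\Omega_y))$.

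The inequality $\|z\|_{C^{1/10}}\le C\|z\|_{L^6}^{7/10}\|z\|_{W^{2,6}}^{3/10}$ and \eqref{shift} yield
$$
\|\delta_hu\|_{L^2(t,t+1;C^{1/10}(\overline\Omega_y))}\le Ch^{21/40}.
$$
A Banach-valued $L^2$ function whose $L^2$ modulus of continuity is $O(h^{1/2+\alpha})$, $0<\alpha<1/2$, is H\"older continuous with exponent $\alpha$ \cite{Si}. Thus $u$ is bounded and uniformly H\"older continuous on $[\tau,\infty)\times\overline\Omega$, with exponent $\alpha=1/40$.

\emph{Step 2. Good cross-sections.} We claim that there are $h>0$ and $L>0$ with the following property. For all $t\ge\tau$ and $l\in\mathbb Z$, some interval $J_l\subset(lL,(l+1)L)$ of length $h$ satisfies
\begin{equation}\label{good}
|f(u_1)-f(u_2)|\le C|w|\quad\text{on }[t,t+h]\times J_l\times\omega .
\end{equation}
In the regular case this follows from the boundedness of $u_i$, so let $f$ be singular.

Let $0<h\le r$ be small and $L:=5\lceil h^{-1/2}\rceil$. A bar denotes the mean over $[t,t+h]$. Since $\bar\mu_i=-h^{-1}A^{-1}\delta_hu_i(t)$, estimate \eqref{shift} shows that
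$$
\|\bar\mu_i\|^2_{H^1((lL,(l+1)L)\times\omega)}\le CL.
$$
Hence, over some subinterval of length $5$, the $H^1$-norms of both $\bar\mu_1$ and $\bar\mu_2$ are bounded independently of $h$. Multiply $\bar\mu_i$ by a cut-off supported in this subinterval and equal to $1$ on its middle part of length $3$. Extending by zero, we get functions $\tilde\mu_i$ bounded in $H^1(\R^3)$.

The kernel $G_r(x):=\frac3{2\pi r^2}(|x|^{-1}-r^{-1})_+$ has integral $1$. Its Fourier transform is $6(r|\xi|)^{-3}(r|\xi|-\sin r|\xi|)$, which is at most $C(1+r^2|\xi|^2)^{-1}$. Fourier inversion in $x''$ and the Minkowski and Cauchy--Schwarz inequalities give
$$
\int_\R\sup_{x''}|G_r*\tilde\mu_i|^2dx'\le C\|\tilde\mu_i\|^2_{H^1}\int_{\R^2}\frac{d\xi''}{(1+|\xi''|^2)(1+r^2|\xi''|^2)^2}\le C\log\frac1r .
$$
So there is a point $x'_*$ in the middle unit interval such that $|G_r*\tilde\mu_i|\le C\sqrt{\log(1/r)}$ on $\{x_*'\}\times\omega$ for $i=1,2$.

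Suppose that $\bar u_i(x_0)>1-r^2$ at a point $x_0$ of this cross-section. By Step 1, $u_i\ge1-Cr^\alpha$ on $[t,t+h]\times(B_r(x_0)\cap\overline\Omega)$. The boundary condition then forces $B_r(x_0)\subset\Omega$. By \eqref{sqrt}, $f(u_i)\ge\Lambda_r\sqrt{\log(1/r)}$ on this set, where $\Lambda_r\to\infty$ as $r\to0$. We have $\bar u_i\le1$ and $\Delta\bar u_i=\overline{f(u_i)}+g-\bar\mu_i$, so the mean value formula gives
$$
r^2>1-\bar u_i(x_0)\ge\frac{r^2}6(G_r*\Delta\bar u_i)(x_0)\ge\frac{r^2}6\Big((\Lambda_r-C)\sqrt{\log(1/r)}-\|g\|_{L^\infty}\Big).
$$
This is impossible for a small $r$, which we fix independently of $h$. The value $-1$ is treated in the same way, so $|\bar u_i|\le1-r^2$ on the cross-section.

Finally, by Step 1 we can fix $h$ so small that $|u_i|\le1-r^2/2$ on $[t,t+h]\times[x'_*,x'_*+h]\times\omega$. This proves \eqref{good}.

\emph{Step 3. The adapted weight.} Now let $\eb\le\eb_0$ be arbitrary. Choose a smooth nondecreasing function $\Theta$ with $\Theta(lL)=lL$ and $|\Theta'|+|\Theta''|\le C$, whose derivative is supported in $\bigcup_lJ_l$. The weight $\psi:=\phi\circ\Theta$ is comparable with $\phi$. Also $|\psi'|+|\psi''|\le C\phi$, and $\psi'$ is supported in $\bigcup_lJ_l$.

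Put $v:=A^{-1}w$ and $m:=-\Delta w+f(u_1)-f(u_2)=-\Dt v$. On $[t,t+h]$,
$$
\frac12\frac d{dt}\|\nabla v\|^2_\psi=-\int_\Omega\psi\,m\,w\,dx+\int_\Omega\psi'm\,\partial_{x'}v\,dx .
$$
Since $f'\ge-K$, the first term is at most $-\|\nabla w\|_\psi^2+C\|\nabla w\|_\phi\|w\|_\phi$. In the second term we integrate $\Delta w$ by parts, using $\partial_{x'}v=0$ on $\partial\Omega$, and apply \eqref{good}. By \eqref{W}, this term is at most $C\|\nabla w\|_\phi\|w\|_\phi$. The last inequality in \eqref{W} now gives
$$
\frac d{dt}\|\nabla v\|_\psi^2+\|\nabla w\|^2_\psi\le C\|\nabla v\|_\psi^2 .
$$
This proves \eqref{lip} on time intervals of length at most $h$, and iteration proves it in general.

Apply \eqref{lip} with $\eb=\eb_0$ to the difference of $u(\cdot+h')$ and $u$. Divide by $h'^2$, average over $s\in[t-\tau,t]$ and let $h'\to0$. We get
$$
\|\nabla\mu(t)\|^2_\phi+\int_t^{t+1}\|\nabla\Dt u\|_\phi^2\,ds\le C\int_{t-\tau}^{t+1}\|\nabla\mu\|_\phi^2\,ds\le C.
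$$
Together with \eqref{H2}, this gives \eqref{smooth}.
\end{proof}

\section{Attractors}\label{s4}
Let $k\le4$ and let $g\in L^2_b$ be independent of time. By Theorems \ref{Th.ex} and \ref{Th.uni}, problem \eqref{eqmain} generates a semigroup $S(t)$ on $\Phi_b$. As in \cite{EKZ}, a locally compact attractor is a strictly invariant set which is bounded in $\Phi_b$, is compact in $H^1_{loc}(\overline\Omega)$, and attracts the bounded sets of $\Phi_b$ in the latter topology.

\begin{theorem}\label{Th.attr}
Under \eqref{F} and \eqref{D}, the semigroup $S(t)$ has a locally compact attractor. Under the assumptions of Theorem \ref{Th.lip}, it is bounded in $H^2_b$.
\end{theorem}

\begin{proof}
Fix $\eb$ and $t>0$, and let $u_j$ be solutions with data bounded in $\Phi_b$. As in the proof of Theorem \ref{Th.ex}, a subsequence converges in $C([0,t];L^2_\phi)$ to a solution $u$. We show that $u_j(t)\to u(t)$ in $H^1_\phi$.

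By \eqref{enin}, $E_j(t)\le E_j(s)+C(t-s)$ for $s\le t$. Inequality \eqref{sub} for $u_j(s)$ with $z=u(s)$ gives $\limsup_j\int_{t-h}^tE_j\,ds\le\int_{t-h}^tE\,ds$. Therefore
$$
\limsup_jE_j(t)\le\frac1h\int_{t-h}^tE\,ds+Ch .
$$
The right-hand side tends to $E(t)$ as $h\to0$. The terms $\|\nabla u_j(t)\|^2_\phi$ and $\int\phi F_0(u_j(t))$ are each lower semicontinuous, and the other terms of $E_j(t)$ converge. Hence $\|\nabla u_j(t)\|_\phi\to\|\nabla u(t)\|_\phi$, and the convergence is strong.

Thus $S(t)$ maps bounded sets to precompact subsets of $H^1_{loc}$. By uniqueness, it is also continuous on bounded sets in this topology. In view of \eqref{dis}, there is an absorbing set which is bounded in $\Phi_b$ and compact in $H^1_{loc}$. Its $\omega$-limit set is the attractor \cite{BV}. The last assertion follows from \eqref{smooth} and invariance.
\end{proof}

\section{Optimality of the uniqueness theorem}\label{s5}
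\begin{theorem}\label{Th.sharp}
Let $n=8k+7$ and $T=1$.

1) If $k\ge5$, there are a potential satisfying \eqref{F} and \eqref{D}, a force with $g,\Dt g\in L^\infty$, and $u_0\in\Phi_b$ for which \eqref{eqmain} has two different bounded solutions.

2) If $k\le4$, estimate \eqref{hol} with $C=C(\Omega,n,K,M,T)$ is false for every exponent larger than $1-k/4$.
\end{theorem}

We first write down a rapidly rotating wave that carries $H^{-1}$-energy towards the origin, and then build a potential for which it is a solution. Fast rotation with little loss in a convex gradient flow also underlies Baillon's example \cite{Ba}.

\begin{proof}
Let $e_1(x'')\in(0,1]$ be the first Dirichlet eigenfunction of $\omega$, with eigenvalue $\lambda$. From now on we write $x$ for $x'$. On functions $e_1V(x)$ the operator $A$ acts as $\cL:=\lambda-\Delta_x$. Put $\rho:=\sqrt{1+|x|^2}$ and $p:=(t,x)\in[0,1]\times\R^k$, and let $D$ denote differentiation in $p$.

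In case 1), take $\gamma=2$, $J=R=\infty$ and $B=1$. In case 2), take $0<\gamma<k/2$, a large integer $J$, $R=2^J$ and $B=R^{\gamma-2}$. In both cases $k>2\gamma$. The function $\varsigma:=B\rho^{-\gamma}1_{\{\rho\le2R\}}$ satisfies $\varsigma\le4\rho^{-2}$. All constants below are independent of $J$.

\emph{Step 1. The wave.} Choose a real $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{j\ge0}\chi(2^{-j}\rho)^2=1$ for $\rho\ge1$. For $0\le j\le J$ set
$$
V_j:=t^2B\rho^{-\gamma}(2^{-j}\rho)^{1/2}\chi(2^{-j}\rho)\,e^{i(\rho+\Lambda2^j\log t)} .
$$
Let $W:=0$ in case 1) and $W:=e^{\Lambda_1(1-t)}(R^2+|x|^2)^{-1}$ in case 2). Define the functions with values in $\mathbb C^2\times\R=\R^5$
$$
V:=\Big(\sum_{j\text{ even}}V_j,\ \sum_{j\text{ odd}}V_j,\ W\Big),\qquad z:=\cL V,\qquad \zeta:=-\Dt V-\cL^2V .
$$
The terms within each sum have disjoint supports. We have
$$
\Dt V_j=t^{-1}(2+i\Lambda2^j)V_j,\qquad \operatorname{Im}(V_j\overline{\cL V_j})=\dv(|V_j|^2\nabla\rho).
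$$
Also $\sum_j2^j|V_j|^2\nabla\rho=t^4B^2\rho^{-2\gamma}X\,x$, where $X:=\sum_{j\le J}\chi(2^{-j}\rho)^2$. Hence the complex components contribute to the real inner product $\zeta\cdot z$ the amount
$$
\Lambda t^3B^2\dv(\rho^{-2\gamma}X\,x)+O(t^3\varsigma^2),
$$
where the $O$-term is bounded independently of $\Lambda$.

For $\rho\le R$ we have $X=1$ and $\dv(\rho^{-2\gamma}x)\ge(k-2\gamma)\rho^{-2\gamma}$. We fix $\Lambda$ so large that the contribution is at least $t^3\varsigma^2$ there. For $R\le\rho\le2R$ it is $O(R^{-4})$, and for larger $\rho$ it vanishes. In case 2) and for large $R$, the last component contributes at least $\frac\lambda2(\Lambda_1-C)W^2$, and $W\ge R^{-2}/5$ for $\rho\le2R$. So, for a large fixed $\Lambda_1$,
\begin{equation}\label{pos}
\zeta\cdot z\ge t^3\varsigma^2+W^2 .
\end{equation}

For $l\le2$, each $x$-derivative of $\Dt^lV_j$ is $O(t^{2-l}\rho^l\varsigma)$. Each derivative of $W$ is $O(W)=O(\rho^{-2})$. Since $\rho^2\varsigma\le4$, we obtain
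\begin{equation}\label{zb}
\begin{gathered}
|z|+|\zeta|\le C\rho^{-1},\qquad |Dz|+|D^2z|+|\Dt\zeta|\le C,\\
|\zeta\cdot Dz|\le C(t^2\rho^2\varsigma^2+W^2)\le C\sqrt{\zeta\cdot z}.
\end{gathered}
\end{equation}

\emph{Step 2. Bounded coordinates.} There are $\beta_1,\beta_2,\beta_3\in[0,1]$ and $c>0$ such that $\max_i\operatorname{dist}(q\beta_i,\mathbb Z)\ge cq^{-1/2}$ for all $q\in\mathbb N$. Indeed, the triples violating this have measure at most $8c^3\sum q^{-3/2}$, which is less than $1$ for small $c$. Put
$$
\Gamma(s):=(e^{2\pi is},e^{2\pi i\beta_1s},e^{2\pi i\beta_2s},e^{2\pi i\beta_3s})\in\R^8,\qquad Y(p):=(t,\Gamma(x_1),\dots,\Gamma(x_k)).
$$
Comparing $s$ with the nearest integer, we get $|\Gamma(s)-\Gamma(0)|\ge c\min\{|s|,|s|^{-1/2}\}$ with a new $c>0$. Consequently,
\begin{equation}\label{Y}
|Y(\hat p)-Y(p)|\ge c\min\{|\hat p-p|,\ |\hat p-p|^{-1/2}\}.
\end{equation}
The matrix $DY^TDY$ is constant and invertible. Define
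$$
\vartheta:=-DY(DY^TDY)^{-1}(Dz)^T\zeta,
$$
so that $\vartheta\cdot DY+\zeta\cdot Dz=0$. By \eqref{zb}, $|\vartheta|\le C\sqrt{\zeta\cdot z}$, and $\vartheta$ and $\Dt\vartheta$ are bounded. Now consider the $\R^n$-valued functions
$$
U^\pm:=(1,\ Y,\ \pm z),\qquad \Xi^\pm:=(-\vartheta\cdot Y-\zeta\cdot z,\ \vartheta,\ \pm\zeta).
$$
They satisfy $\Xi^\pm\cdot U^\pm=0$. We claim that, for all $p,\hat p$ and all signs $\iota,\hat\iota$,
\begin{equation}\label{comp}
\Xi^\iota(p)\cdot U^{\hat\iota}(\hat p)=\vartheta\cdot(\hat Y-Y)+\zeta\cdot(\iota\hat\iota\,\hat z-z)\le C|\hat Y-Y|^2,
\end{equation}
where a hat indicates evaluation at $\hat p$.

Let $|\hat p-p|\le1$. If the signs are equal, the first order terms in Taylor's formula cancel, and the expression is $O(|\hat p-p|^2)$. If they are opposite, it equals $\vartheta\cdot(\hat Y-Y)-\zeta\cdot(\hat z-z)-2\zeta\cdot z$. By \eqref{zb}, this is at most
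$$
C\sqrt{\zeta\cdot z}\,|\hat p-p|+C|\hat p-p|^2-2\zeta\cdot z\le C|\hat p-p|^2.
$$
In both cases \eqref{Y} gives \eqref{comp}.

Let $|\hat p-p|\ge1$. Then $\vartheta\cdot(\hat Y-Y)-\zeta\cdot z\le C|\hat Y-Y|^2$ by Young's inequality. Also, by \eqref{zb} and \eqref{Y},
$$
|\zeta||\hat z|\le C(\rho\hat\rho)^{-1}\le C|\hat p-p|^{-1}\le C|\hat Y-Y|^2.
$$
This proves \eqref{comp}.

\emph{Step 3. The potential.} For $c,\hat c\in[0,1]$ put $Z:=\hat cU^{\hat\iota}(\hat p)-cU^\iota(p)$. Its first component is $\hat c-c$, and $Y$ is bounded. Hence $\max\{c,\hat c\}|\hat Y-Y|\le C|Z|$. By \eqref{comp}, for a large $K$,
\begin{equation}\label{comp2}
c\,\Xi^\iota(p)\cdot\hat cU^{\hat\iota}(\hat p)\le\tfrac K2|Z|^2 .
\end{equation}
We use the standard extension by paraboloids. On a closed ball centered at $0$ which contains all values of $U^\pm$, set
$$
F(u):=\max\Big\{0,\ \sup_{c\in[0,1],\,\iota,\,p}\Big(c\,\Xi^\iota(p)\cdot u-\tfrac K2|u-cU^\iota(p)|^2\Big)\Big\},
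$$
and let $F:=+\infty$ outside this ball. On the ball, $F+\frac K2|u|^2$ is a supremum of continuous convex functions.

By \eqref{comp2}, $F$ vanishes at every point $cU^\iota(p)$, including $0$. So \eqref{F} and \eqref{D} hold. The paraboloid with parameters $(c,\iota,p)$ touches $F$ from below at $cU^\iota(p)$. Therefore
$$
c\,\Xi^\iota(p)\in\partial F(cU^\iota(p)).
$$

\emph{Step 4. The solutions.} Put
$$
u^\pm:=e_1U^\pm,\qquad \mu^\pm:=-A^{-1}\Dt u^\pm=-e_1\,(0,\ (\lambda^{-1},0,\dots,0),\ \pm\Dt V).
$$
By Step 3, $\eta^\pm:=e_1\Xi^\pm\in\partial F(u^\pm)$. Define $g:=\mu^\pm-Au^\pm-\eta^\pm$. Its last five components vanish by the definition of $\zeta$, and the others do not depend on the sign. By \eqref{zb}, $g$ and $\Dt g$ are bounded. Thus $u^+$ and $u^-$ are bounded solutions of \eqref{eqmain} with the same force, and $K$ and $M$ are independent of $J$. The non-zero components of $A^{-1}(u^+-u^-)$ are those of $2e_1V$.

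In case 1), $V(0)=0$ and $V(t)\ne0$ for $t>0$, so uniqueness fails. In case 2),
$$
\|u^+(0)-u^-(0)\|_{H^{-1}_b}\le CR^{-2},\qquad \|u^+(1)-u^-(1)\|_{H^{-1}_b}\ge cR^{\gamma-2},
$$
where the second norm is estimated from below on the cell at the origin. Letting $R\to\infty$, we see that any exponent admissible in \eqref{hol} is at most $1-\gamma/2$. Since $\gamma<k/2$ was arbitrary, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.
\bibitem{Ba} J.-B. Baillon, Un exemple concernant le comportement asymptotique de la solution du probl\`eme $du/dt+\partial\varphi(u)\ni0$, J. Funct. Anal. 28 (1978), 369--376.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.
\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, Infinite-energy solutions for the Cahn-Hilliard equation in cylindrical domains, Math. Methods Appl. Sci. 37 (2014). Numbering refers to arXiv:1005.3424.
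\bibitem{EZ} M. Efendiev and S. Zelik, The attractor for a nonlinear reaction-diffusion system in an unbounded domain, Comm. Pure Appl. Math. 54 (2001), 625--688.
\bibitem{GP} C. Gal and A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, European J. Appl. Math. 36 (2025), 40--67.
\bibitem{Mi} A. Miranville, \emph{The Cahn-Hilliard Equation: Recent Advances and Applications}, SIAM, Philadelphia, 2019.
\bibitem{NSV} R. Nochetto, G. Savar\'e and C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, Comm. Pure Appl. Math. 53 (2000), 525--589.
\bibitem{PZ} J. Pennant and S. Zelik, Global well-posedness in uniformly local spaces for the Cahn-Hilliard equation in $\R^3$, Commun. Pure Appl. Anal. 12 (2013), 461--480.
\bibitem{Ru} J. Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, SIAM J. Numer. Anal. 33 (1996), 68--87.
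\bibitem{Si} J. Simon, Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval, Ann. Mat. Pura Appl. 157 (1990), 117--148.
\end{thebibliography}

\end{document}
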